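\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{definition}{\begin{defi}\rm}{\end{defi}}

\newcommand{\bd}{\partial\Gamma}
\newcommand{\Back}{\mathrm{Back}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hvol}{h_{\mathrm{vol}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}

\title{Bowen--Series maps and volume entropy\\ for all hyperbolic groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} For every non-elementary hyperbolic group and every finite generating set, we construct an expanding Markov map of the Gromov boundary that is piecewise given by the generators and is orbit equivalent to the group action, with no exceptional orbit. The volume entropy is the supremum of the topological entropies of these maps. We determine when the supremum is attained, and show that every such group has generating sets for which it is attained and others for which it is not.

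\section{Introduction}

Bowen and Series [BS] discovered that the action of a Fuchsian group on the circle can be replaced by the iteration of one map. Their map is expanding and Markov, it is piecewise given by generators, and it has the same orbits as the group up to finitely many exceptions. Questions about the group thus become questions about a finite matrix. The construction needs a fundamental domain with ``even corners''. Bourdon [Bou] and Rocha [Ro] extended it to Kleinian groups satisfying the analogous condition. For recent work on Markov maps of Fuchsian and Kleinian groups see [LMM] and [HS].

Los [Los] replaced the condition on the fundamental domain by planarity of the Cayley complex. For each planar presentation of a closed surface group he obtained such a map, and he showed that its topological entropy is the {\em volume entropy}
\[ \hvol(S)=\lim_{n\to\infty}\frac1n\log|B_n| \]
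of the generating set $S$, where $B_n$ is the ball of radius $n$ in the word metric. This was developed further in [AJLM] and [LV]. At the end of his paper Los singles out, as the real challenge, the construction of such maps for any presentation of any hyperbolic group, in particular when the boundary is a sphere of higher dimension. The present paper solves this problem.

Symbolic codings of general hyperbolic groups go back to Cannon [Ca] and Gromov [Gr]. Coornaert and Papadopoulos [CP] obtain the boundary as a finite-to-one quotient of a subshift of finite type, and finite-state descriptions of the action are given in [BBM] and [Pe]. These constructions do not produce a map of the boundary with the orbits of the group. The difficulty is that geodesic rays with the same endpoint may run side by side forever (see Touikan [To]). Marquis and Sabok [MS] proved that the orbit relation is nevertheless hyperfinite. Naryshkin and Vaccaro [NV] reproved this by showing that, if points are coded by lexicographically least rays, each orbit splits into boundedly many tail classes. We need a coding in which each orbit is one tail class, and which is shift invariant and Markov.

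Throughout, $\Gamma$ is a non-elementary hyperbolic group, possibly with torsion, and $S$ is a finite symmetric generating set. A {\em labelling} is a map $\sigma:\bd\to S$. It defines a map $\Phi$ of $\bd$ and, for each $\xi\in\bd$, a path in the Cayley graph:
\[ \Phi(\xi)=\sigma(\xi)^{-1}\xi,\qquad x_n(\xi)=\sigma(\xi)\,\sigma(\Phi\xi)\cdots\sigma(\Phi^{n-1}\xi). \]
Thus $\Phi^n\xi=x_n(\xi)^{-1}\xi$. A set is {\em constructible} if it is a finite Boolean combination of closed sets, as a half-open interval is.

\begin{definition}
The map $\Phi$ of a labelling $\sigma$ is a {\em Bowen--Series map} for $(\Gamma,S)$ if the following hold.
\begin{itemize}
\item[(M)] There is a finite partition $\mathcal Q$ of $\bd$ into constructible sets such that $\sigma$ is constant on each piece and the image of each piece is a union of pieces.
\item[(E)] There are $\theta>0$ and $C$ such that, for every $\xi$, we have $|x_n(\xi)|\ge\theta n-C$ for all $n$, and $x_n(\xi)\to\xi$.
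\item[(O)] Two points $\xi,\eta$ lie in the same $\Gamma$-orbit if and only if $\Phi^n\xi=\Phi^m\eta$ for some $n,m\ge0$.
\end{itemize}
As in [Los], $\htop(\Phi)$ is the logarithm of the spectral radius of the transition matrix of $\mathcal Q$.
\end{definition}

Condition (E) says that the paths are uniform quasi-geodesics. It implies that every branch of $\Phi^n$ expands a visual metric by a factor exponential in $n$.

\begin{theorem}\label{A}
For every non-elementary hyperbolic group $\Gamma$ and every finite symmetric generating set $S$, there is a Bowen--Series map for $(\Gamma,S)$. Moreover
\[ \hvol(S)=\sup\{\htop(\Phi):\ \Phi\text{ a Bowen--Series map for }(\Gamma,S)\}. \]
\end{theorem}

The frontiers of our pieces are nowhere dense and have Patterson--Sullivan measure zero. Some pieces may have empty interior; they serve to make (O) true at every point. The pieces need not be intervals when $\bd$ is a circle.

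Whether the supremum is attained, as it is in Los's theorem, depends on $S$. Call a Busemann function $b$ of the Cayley graph, centred at $\xi$, {\em stable} if $g_n\cdot b\to b$ whenever $g_n\xi\to\xi$. Let $\Gamma_0$ be the kernel of the action on $\bd$. It is finite, and trivial if $\Gamma$ is torsion-free.

\begin{theorem}\label{B}
There is a Bowen--Series map for $(\Gamma,S)$ with $\htop(\Phi)=\hvol(S)$ if and only if the Cayley graph of $\Gamma/\Gamma_0$ for the image of $S$ has a stable Busemann function.
\end{theorem}

\begin{theorem}\label{C}
Let $\Gamma$ and $S$ be as in Theorem \ref{A}.\\
1. For some $t\in\Gamma$, the generating set $S\cup\{t^{\pm1}\}$ has a Bowen--Series map whose entropy is its volume entropy.\\
2. For all large $N$, the generating set $B_N$ has no such map.
\end{theorem}

So Los's formula holds in every hyperbolic group after adding one generator, and the supremum in Theorem \ref{A} cannot be replaced by a maximum.

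The proof separates the three conditions. Section 3 introduces an algebra of ``tame'' subsets of $\bd$ and shows that (M) is automatic for a tame labelling satisfying (E). Section 4 builds such a labelling, and then modifies it near a sparse set of markers so that parallel paths are forced to meet. Section 5 deals with entropy, and derives a bijective coding of closed geodesics and the theorem of Marquis and Sabok.

\section{Some properties of hyperbolic Cayley graphs.}

Passing to $\Gamma/\Gamma_0$ changes word lengths by a bounded amount and does not change the orbits or the volume entropy. Labellings can be projected and lifted, so it does not change the Bowen--Series maps either. {\em From now on $\Gamma$ acts faithfully on $\bd$}, and $v=\hvol(S)>0$.

Let $d$ be the word metric, and let $(x|y)$ be the Gromov product at the identity, extended to $\overline\Gamma=\Gamma\cup\bd$. Fix an integer $\delta\ge1$ such that geodesic triangles with vertices in $\overline\Gamma$ are $\delta$-slim and $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ on $\overline\Gamma$. We use the Morse lemma and the following classical facts (see [Gr], [BH]).

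The action on $\bd$ is minimal. An element $g$ of infinite order has two fixed points $g^\pm$, whose stabilisers are virtually cyclic, and the pairs $(g^-,g^+)$ are dense in $\bd\times\bd$. For any $\alpha,\xi\in\bd$ there is a sequence $g_n\to\alpha$ with $g_n^{-1}\to\xi$, and then $g_n^{-1}\eta\to\xi$ for all $\eta\neq\alpha$. There are finitely many {\em cone types} $\mathrm{Cone}(g)=\{y:|gy|=|g|+|y|\}$ [Ca].

Put $V(\xi,t)=\{\eta\in\bd:(\xi|\eta)\ge t\}$. By Coornaert [Co], the Patterson--Sullivan probability measure $\mu$ satisfies, up to uniform multiplicative constants,
\begin{equation}\label{PS}
\mu(V(\xi,t))\asymp e^{-vt}\quad(t\ge0),\qquad \mu(gA)\asymp\int_Ae^{v(2(g^{-1}|\eta)-|g|)}\,d\mu(\eta).
\end{equation}
In particular $\mu$ has full support and is doubling for a visual metric, so the Lebesgue density theorem applies.

\begin{lemma}\label{free}
If $g\ne1$, its fixed set $\Fix(g)\subset\bd$ is nowhere dense.
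\end{lemma}

{\em Proof.} Otherwise $\Fix(g)$ is a neighbourhood of some $a^+$. The stabiliser of $a^+$ is virtually cyclic, so $g$ commutes with a positive power of $a$. This power preserves the closed set $\Fix(g)$, which is therefore all of $\bd$. $\square$

\medskip
A {\em horofunction centred at} $\xi$ is a pointwise limit $h$ of functions $d(\cdot,y_n)-|y_n|$ with $y_n\to\xi$. It is a {\em Busemann function} if $(y_n)$ can be taken to be a geodesic ray. Horofunctions form a compact space $\mathcal H$, on which $\Gamma$ acts by $(g\cdot h)(x)=h(g^{-1}x)-h(g^{-1})$. We have
\begin{equation}\label{horo}
h(x)=|x|-2(x|\xi)+O(\delta).
\end{equation}
So the centre depends continuously and equivariantly on $h$, and there is $\Delta$ such that $|h-h'|\le\Delta$ whenever $h,h'$ have the same centre. A horofunction is integer valued and $1$-Lipschitz. From each vertex starts a {\em descending ray}, along which $h$ drops by $1$ at each step. It is a geodesic converging to the centre. The next lemma is well known (see [CP]).

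\begin{lemma}\label{min}
1. If $h$ is centred at $\xi$ and every geodesic ray from $x$ to $\xi$ meets a finite set $F$, then $h(x)=\min_{z\in F}(d(x,z)+h(z))$.\\
2. There is $\kappa$ such that at most $\kappa$ horofunctions have any given centre.
\end{lemma}

{\em Proof.} For 1, use the Lipschitz property and a descending ray from $x$. For 2, fix $n$. All rays from $B_n$ to $\xi$ meet $yB_\delta$ if $y$ is far enough along a ray to $\xi$. By 1, the restriction $h|_{B_n}$ is determined by the restriction of $h-h(y)$ to $yB_\delta$. The number of possibilities is bounded independently of $n$ and $\xi$. $\square$

\medskip
For $K\subset\bd$ and $D\ge0$ put
\[ \Back_D(K)=\{\gamma\in\Gamma:\ (\gamma|\xi)\le D\text{ for all }\xi\in K\}. \]
These are the vertices that lie behind the identity when seen from $K$. Call $K$ {\em $D$-small} if $(\xi|\eta)>D+\delta$ for all $\xi,\eta\in K$. For each $D$, finitely many $D$-small open sets cover $\bd$.

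\begin{lemma}\label{back}
1. Fix $D$ and a pair of quasi-geodesic constants. There are $D',D''$ such that, for all $K$ and $\gamma\in\Back_D(K)$, every quasi-geodesic from $\gamma$ to a point of $K$ meets $B_{D'}$, and every quasi-geodesic from $\gamma$ to a point of $B_{D'}$ lies in $\Back_{D''}(K)$.\\
2. If $K$ is $D$-small and $(\gamma|\xi)\le D$ for one $\xi\in K$, then $\gamma\in\Back_{D+\delta}(K)$.\\
3. There are $D_0$ and a finite open cover $\mathcal K$ of $\bd$ with the following property. If $F\subset\Gamma$ is finite and $x$ is far enough along a geodesic ray to $\xi$, then $x^{-1}\xi\in K$ and $x^{-1}F\subset\Back_{D_0}(K)$ for some $K\in\mathcal K$.
\end{lemma}

{\em Proof.} 1. By the Morse lemma it is enough to consider geodesics. A geodesic from $\gamma$ to $\xi$ passes within $(\gamma|\xi)+O(\delta)$ of the identity. If $y$ lies on a geodesic from $\gamma$ to $z$, then $(y|\xi)_z\le(\gamma|\xi)_z$, so $(y|\xi)\le D+2|z|$.

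2. This is the hyperbolic inequality.

3. For $\gamma\in F$ and $x$ far along the ray, $(x^{-1}\gamma|x^{-1}\xi)=(\gamma|\xi)_x=O(\delta)$. Apply 2. $\square$

\section{Tame sets and the Markov property.}

\subsection{Sets with finitely many magnifications.}

\begin{definition}
A set $A\subset\bd$ is {\em rational} if, for all $K\subset\bd$ and $D\geq0$, the family
\[ \{\gamma A\cap K:\ \gamma\in\Back_D(K)\} \]
is finite. A set is {\em tame} if it is a finite Boolean combination of closed rational sets. A function with finitely many values is tame if its level sets are.
\end{definition}

This is a geometric analogue of the finite-state sets of infinite words of automata theory (see [St]). Rational sets clearly form a Boolean algebra. It is $\Gamma$-invariant, because $\Back_D(K)g\subset\Back_{D+|g|}(K)$. It is also stable under closure. Indeed $K$ has an open neighbourhood $K'$ with $\Back_D(K)\subset\Back_{D+\delta}(K')$, and $\gamma A\cap K'$ determines $\gamma\overline A\cap K$. Hence tame sets form an invariant Boolean algebra of rational constructible sets.

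Let $Y\subset\mathcal H$ be non-empty, closed and invariant, and let $Y_\xi$ be the set of its elements centred at $\xi$. By minimality $Y_\xi\neq\emptyset$. For $f:B_n\to\mathbb Z$ and $A\subset\bd$ put
\begin{align*}
T_Y(f)&=\{\xi:\ h|_{B_n}=f\text{ for some }h\in Y_\xi\},\\
A^\infty&=\{\xi:\ \text{some geodesic ray $\rho$ from $1$ to $\xi$ has }\rho(n)^{-1}\xi\in A\text{ for all }n\ge0\}.
\end{align*}
For each $n$, only finitely many $f$ have $T_Y(f)\ne\emptyset$.

\begin{lemma}\label{examples}
The sets $T_Y(f)$ and $\Fix(g)$ are closed and rational. If $A$ is closed and rational, so is $A^\infty$.
\end{lemma}

{\em Proof.} Closedness follows from the compactness of $Y$ and of the space of rays from $1$. Let $\gamma\in\Back_D(K)$. The constants below come from Lemma \ref{back}.1 and do not depend on $\gamma$.

A point $\xi\in K$ lies in $\gamma T_Y(f)$ if and only if some $h\in Y_\xi$ satisfies $h(\gamma x)-h(\gamma)=f(x)$ on $B_n$. All rays from $\gamma B_n$ to $K$ meet a fixed ball $B_{D'}$. By Lemma \ref{min}, the condition on $h$ depends only on $\gamma$ and $h|_{B_{D'}}$. So $\gamma T_Y(f)\cap K$ is a union of some of the finitely many sets $T_Y(f')\cap K$ with $f'$ defined on $B_{D'}$.

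We have $\gamma\Fix(g)=\Fix(a)$ with $a=\gamma g\gamma^{-1}$. Suppose that $a$ fixes $\xi\in K$, and let $\rho$ be a ray from $\gamma$ to $\xi$. The asymptotic rays $\rho$ and $a\rho$ start at distance $|g|$, so $d(\rho(n),a\rho(n))$ is bounded in terms of $|g|$ and $\delta$. Since $\rho$ meets $B_{D'}$, there are finitely many possibilities for $a$.

For a cone type $C$, define $A^\infty_C$ like $A^\infty$, using only rays contained in $C$. Cutting a ray from $\gamma$ to $K$ at a vertex $z\in B_{D'}$ gives
\[ \gamma A^\infty\cap K=\bigcup_{z,\,\tau}\Big(zA^\infty_{\mathrm{Cone}(\gamma^{-1}z)}\cap\bigcap_{y\in\tau}(yA\cap K)\Big), \]
where $z\in B_{D'}$ and $\tau$ runs over the geodesics from $\gamma$ to $z$. Each $y$ lies in $\Back_{D''}(K)$. So the right side is built by unions and intersections from a finite family that does not depend on $\gamma$. $\square$

\medskip
If $T_Y(f)\ne\emptyset$, then $f(x)=-n$ for some $x\in B_n$. By (\ref{horo}), the visual diameter of $T_Y(f)$ therefore tends to $0$ uniformly with $n$. For each $n$ these sets form a finite closed cover. Hence {\em every point has arbitrarily small closed tame neighbourhoods}, and, taking interiors, open ones.

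\begin{lemma}\label{local}
Let $E$ be a rational subset of an open tame set $O$, and let $\mathcal A$ be a finite family of tame sets. Suppose that near each point of $O$ the set $E$ agrees with a finite Boolean combination of translates of members of $\mathcal A$. Then $E$ is tame.
\end{lemma}

{\em Proof.} We may assume that the members of $\mathcal A$ are closed. Let $k$ bound, for each $K\in\mathcal K$, the number of sets $\gamma A\cap K$ with $A\in\mathcal A$ and $\gamma\in\Back_{D_0}(K)$. By Lemma \ref{back}.3, any finite collection of translates of members of $\mathcal A$ has at most $k$ distinct germs at any point. So each point of $O$ has an open neighbourhood $W\subset O$ in which $E$ is a Boolean combination of closed sets $Z_1,\dots,Z_k$.

We use Hausdorff's residues: put $E_0=E$ and $E_{i+1}=(\overline{E_i}\cap O)\setminus E_i$. These sets are rational and $E_{i+2}\subset E_i$. So $E_i$ is contained in $E$ for even $i$ and disjoint from $E$ for odd $i$. Let $\xi\in E_{i+1}\cap W$ and take $\eta\in E_i$ very close to $\xi$. Each $Z_l$ containing $\eta$ contains $\xi$. Exactly one of the two points is in $E$, so some $Z_l$ contains $\xi$ and not $\eta$. By induction, points of $E_i\cap W$ lie in at least $i$ of the $Z_l$. Hence $E_{k+1}=\emptyset$. Since $E_i=(\overline{E_i}\cap O)\setminus E_{i+1}$, all the $E_i$ are tame. $\square$

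\begin{lemma}\label{null}
A closed rational set $Z$ with $\mu(Z)>0$ has non-empty interior. In particular the frontier of a tame set is $\mu$-null.
\end{lemma}

{\em Proof.} Let $\xi$ be a density point of $Z$ and $\rho$ a ray from $1$ to $\xi$. By Lemma \ref{back}.3 there are $K\in\mathcal K$ and an open set $W$ such that $\rho(n)^{-1}\in\Back_{D_0}(K)$ and $K\setminus\rho(n)^{-1}Z=W$ for infinitely many $n$. For these $n$, the set $\rho(n)W$ lies in $V(\xi,n-O(1))\setminus Z$, and by (\ref{PS}) its measure is comparable to $e^{-vn}\mu(W)$. Density forces $\mu(W)=0$. So $W=\emptyset$ and $\rho(n)K\subset Z$. The last statement follows because the frontier of a constructible set is nowhere dense. $\square$

\subsection{Tame labellings are Markov.}

For a labelling $\sigma$, the {\em path from $y$ to $\xi$} is the sequence $y_n=y\,x_n(y^{-1}\xi)$. It satisfies $y_n^{-1}\xi=\Phi^n(y^{-1}\xi)$. The {\em itinerary} of $\xi$ is $\omega(\xi)=(\sigma(\Phi^n\xi))_{n\ge0}$. For a word $w$ in $S$, the cylinder $[w]$ is the set of points whose itinerary begins with $w$. We use the same letter for a word and the group element it represents. If (E) holds, then $\omega$ is injective and the diameter of $[w]$ tends to $0$ uniformly with the length of $w$.

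\begin{proposition}\label{markov}
A tame labelling that satisfies (E) also satisfies (M), with tame pieces.
\end{proposition}

{\em Proof.} For $w=s_1\cdots s_n$ put $u_i=(s_i\cdots s_n)^{-1}$ and
\[ F_w=\Phi^n[w]=\bigcap_{i=1}^nu_i[s_i]. \]
If $\eta\in F_w$, the path from $u_1$ to $\eta$ passes through $u_1,\dots,u_n,1$ in this order. It is a uniform quasi-geodesic, so $(u_i|\eta)\le D$ for a constant $D$ independent of $w$ and $\eta$. Cover $\bd$ by finitely many $D$-small sets $K$. If $F_w$ meets $K$, then all the $u_i$ lie in $\Back_{D+\delta}(K)$. By rationality of the sets $[s]$, the set $F_w\cap K$ is then an intersection of members of a fixed finite family. So there are only finitely many sets $F_w$.

We conclude as in Krieger's construction for sofic shifts [Kr2]. Let $\mathcal Q$ be the set of atoms of the finite algebra generated by the $[s]$ and the $F_w$. An atom $Q\subset[s]$ is an intersection of sets $[s]\cap F_w$ and $[s]\setminus F_w$. The map $\Phi$ is injective on $[s]$ and sends these sets to $F_{ws}$ and $F_s\setminus F_{ws}$. Hence $\Phi(Q)$ is a union of atoms. $\square$

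\section{Construction of the map.}

In this section we fix $0<\eps\le1/10$ and a non-empty closed invariant set $Y\subset\mathcal H$. For Theorem \ref{A} one can take $Y=\mathcal H$.

\subsection{Almost geodesic labellings.}

It is not enough to let $\sigma(\xi)$ be the first letter of some ray to $\xi$, since successive steps could descend different horofunctions and undo each other. We average the horofunctions over many scales, as one does in proofs of the amenability of the boundary action.

\begin{proposition}\label{first}
There are constants $C_0,N_0$ and tame sets $A_s$, $s\in S$, covering $\bd$, with the following properties.\\
1. Call a labelling {\em admissible} if $\xi\in A_{\sigma(\xi)}$ for all $\xi$. For every admissible labelling,
\[ h(x_n(\xi))\le-(1-4\eps)n+C_0\qquad(\xi\in\bd,\ h\in Y_\xi,\ n\ge0). \]
2. If all $h\in Y_\xi$ agree on $B_{N_0}$, then $\xi\in A_s$ if and only if $h(s)=-1$.
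\end{proposition}

{\em Proof.} Choose integers $L,T,N$ with $\eps L>\Delta$, $\eps T\ge L+\Delta$ and $\eps N\ge4\kappa T^2$. Write $h\sim_nh'$ if $h,h'\in Y_\xi$ agree on $B_n$. Let $m^\xi_n$ be the arithmetic mean of the distinct restrictions to $B_n$ of the elements of $Y_\xi$. On $B_N$ put
\[ m^\xi=\frac1N\sum_{n=N+1}^{2N}m_n^\xi. \]
This function is $1$-Lipschitz, vanishes at $1$, and is within $\Delta$ of every $h\in Y_\xi$. The assignment $\xi\mapsto m^\xi$ is tame by Lemma \ref{examples}. We claim that
\begin{equation}\label{cocycle}
|m^\xi(xy)-m^\xi(x)-m^{x^{-1}\xi}(y)|\le\eps\qquad(x,y\in B_T).
\end{equation}
Indeed, $m_n^{x^{-1}\xi}(y)$ is the mean of $h(xy)-h(x)$ over the classes of $Y_\xi$ for the relation ``$h-h'$ is constant on $xB_n$''. We have $B_{n-T}\subset xB_n\subset B_{n+T}$. So if $\sim_{n-T}$ and $\sim_{n+T}$ coincide, this relation is $\sim_n$, and $m_n^{x^{-1}\xi}(y)=m_n^\xi(xy)-m_n^\xi(x)$. As $|Y_\xi|\le\kappa$, they coincide for all but at most $2T\kappa$ values of $n$. Each exceptional value contributes at most $2T/N$, which proves (\ref{cocycle}).

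Define
\[ \psi(\xi)=\min_{y\in B_L}\big(m^\xi(y)+(1-\eps)|y|\big). \]
The Lipschitz property and a descending ray give $-\eps L\le\psi\le-\eps L+\Delta<0$. Let $A_s$ be the tame set
\[ A_s=\{\xi:\ m^\xi(s)+\psi(s^{-1}\xi)\le\psi(\xi)-(1-2\eps)\}. \]
A minimiser $y$ for $\psi(\xi)$ is not the identity, so $y=sy'$ with $|y'|=|y|-1$. By (\ref{cocycle}),
\[ m^\xi(s)+\psi(s^{-1}\xi)\le m^\xi(y)+\eps+(1-\eps)|y'|=\psi(\xi)-(1-2\eps). \]
Thus the $A_s$ cover $\bd$.

For an admissible labelling and $i<T$, (\ref{cocycle}) gives
\[ m^\xi(x_{i+1}(\xi))-m^\xi(x_i(\xi))\le\psi(\Phi^i\xi)-\psi(\Phi^{i+1}\xi)-(1-3\eps). \]
Summing, $h(x_T(\xi))\le\Delta+L-(1-3\eps)T\le-(1-4\eps)T$ for all $\xi$ and $h\in Y_\xi$. Applying this to successive blocks of $T$ steps proves 1 with $C_0=2T$.

For 2 take $N_0=2N+1$. Then $m^\xi$ and $m^{s^{-1}\xi}$ are restrictions of $h$ and $s^{-1}\cdot h$, so $\psi(\xi)=\psi(s^{-1}\xi)=-\eps L$. The condition $\xi\in A_s$ becomes $h(s)\le-(1-2\eps)$, that is, $h(s)=-1$. $\square$

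\medskip
Fix an order on $S$. Choosing the least $s$ with $\xi\in A_s$ gives a tame admissible labelling. By (\ref{horo}), admissible labellings satisfy (E), all with the same constants. The Morse lemma and slimness then give an integer $r$ such that, for every admissible labelling:
\begin{itemize}
\item[(R1)] a geodesic joining two vertices of a path lies within $r-2\delta$ of the part of the path between them;
\item[(R2)] every geodesic ray to $\xi$ eventually lies within $r$ of any given path to $\xi$.
\end{itemize}

\subsection{Separating a point from its translates.}

\begin{proposition}\label{separate}
For each $g\in\Gamma$ there is a finite partition of $\bd$ into tame sets such that $\xi$ and $g\xi$ lie in the same piece only if $g\xi=\xi$.
\end{proposition}

{\em Proof.} (A) {\bf The order of $g$ is infinite.}

Let $A$ be a closed tame neighbourhood of $g^+$ that misses $g^-$. Replacing $A$ by $\bigcup_{n\ge0}g^nA$, which is a finite union, we may assume $gA\subset A$. Put $A_0=A\setminus gA$. The sets $g^nA_0$, $n\in\mathbb Z$, form a locally finite partition of $\bd\setminus\Fix(g)$. Let $E=\bigcup_ng^{2n}A_0$. The partition $\{\Fix(g),E,gE\}$ has the required property, provided that $E$ is tame. By Lemma \ref{local} it is enough to show that $E$ is rational.

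Let $\gamma\in\Back_D(K)$. The sequence $(\gamma g^n)$ is a quasi-geodesic with constants independent of $\gamma$. So there is $D'$ such that, if it avoids $B_{D'}$, then $(\gamma|\gamma g^n)>D+\delta$ for all $n$. In that case every $\gamma g^n$ lies in $\Back_{D+\delta}(K)$, and $\gamma E\cap K$ is a union of members of a fixed finite family, by rationality of $A_0$. Otherwise $\gamma E$ is one of the sets $zE$, $zgE$ with $z\in B_{D'}$.

\medskip
(B) {\bf The order of $g$ is finite.}

Fix a tame admissible labelling and order the itineraries lexicographically. We claim that $E_a=\{\xi:\omega(\xi)<\omega(a\xi)\}$ is tame for every $a\in\Gamma$. Granting this, let $I(\xi)$ be the set of residues $i$, modulo the order of $g$, for which $\omega(g^i\xi)$ is least. The function $I$ is tame. If $I(\xi)=I(g\xi)$ and $i\in I(\xi)$, then $\omega(g^i\xi)=\omega(g^{i+1}\xi)$, so $g\xi=\xi$.

We first show that $E_a$ is rational. If $\eta$ and $a\eta$ both lie in $[w]$, then $w$ and $a^{-1}w$ lie on uniform quasi-geodesics to $\eta$ issued from $1$ and $a^{-1}$, at equal distances from their origins. Hence $|w^{-1}aw|\le c$, with $c$ independent of $w$ and $\eta$.

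Let $\gamma\in\Back_D(K)$, and take $D',D''$ from Lemma \ref{back}.1 for the paths of the labelling. Put $C_w=\gamma[w]\cap\gamma a^{-1}[w]\cap K$. Let $\mathcal W$ be the set of words $w$, possibly empty, such that $C_w\ne\emptyset$ and $\gamma w'\notin B_{D'}$ for every proper prefix $w'$ of $w$. Given $\xi\in K$, read the itineraries of $\gamma^{-1}\xi$ and $a\gamma^{-1}\xi$ until they differ or the path from $\gamma$ to $\xi$ reaches $B_{D'}$. This gives
\[ \gamma E_a\cap K=\bigcup_{w\in\mathcal W}(C_w\cap G_w),\qquad
G_w=\begin{cases}\gamma wE_{w^{-1}aw}&\text{if }\gamma w\in B_{D'},\\[2pt]
\bigcup_{s<s'}\big(\gamma w[s]\cap\gamma a^{-1}w[s']\big)&\text{otherwise.}\end{cases} \]
For every prefix $w'$ of a word in $\mathcal W$, both $\gamma w'$ and $\gamma a^{-1}w'$ lie in $\Back_{D''+c}(K)$. So $\gamma E_a\cap K$ is built by unions and intersections from $K$, the sets $z[s]\cap K$ with $z\in\Back_{D''+c}(K)$, and the sets $zE_{a'}$ with $z\in B_{D'}$ and $a'\in B_c$. This is a fixed finite family, so $E_a$ is rational.

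Finally $E_a\subset\bd\setminus\Fix(a)$. Near a point of this open set, $\xi$ and $a\xi$ stay a definite distance apart, so their itineraries differ before a fixed time. There $E_a$ is a finite Boolean combination of translates of the sets $[s]$, and Lemma \ref{local} applies. $\square$

\subsection{Markers and orbit equivalence.}

We now force paths to merge. The use of a sparse set of markers obtained from a colouring is in the spirit of Krieger's marker lemma [Kr1]. There is an extra difficulty here: the markers must be very far apart, and yet infinitely many of them must lie on one geodesic ray. A maximal separated set does not guarantee this, so we use a max-min rule over rays.

Let $U$ be an open tame set. Call $\xi$ {\em $U$-recurrent} if every geodesic ray to $\xi$, from any origin, contains a vertex $x$ with $x^{-1}\xi\in U$. This property is $\Gamma$-invariant. For Theorem \ref{A} we take $U=\emptyset$, so that no point is $U$-recurrent.

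\begin{proposition}\label{merge}
Let $\sigma_0$ be a tame admissible labelling and $U$ an open tame set. There are a tame labelling $\sigma$, with map $\Phi$ and paths $x_n$, and a constant $C_1$ such that:\\
1. $h(x_n(\xi))\le-(1-5\eps)n+C_1$ for all $\xi$, all $h\in Y_\xi$ and all $n$;\\
2. $\sigma=\sigma_0$ at every $U$-recurrent point;\\
3. if $\xi$ is not $U$-recurrent, the forward $\Phi$-orbits of any two points of $\Gamma\xi$ meet.
\end{proposition}

{\em Proof.} Let $\Phi_0$ be the map of $\sigma_0$. Put $\dist(\xi,\eta)=\min\{|g|:g\xi=\eta\}$, which is infinite for points in different orbits. Let $R\ge(2r+C_0)/\eps$ be an integer. One more lower bound on $R$ will be imposed in Step 4.

\medskip
{\bf Step 1: the markers.} Choose closed rational sets $Z_1,\dots,Z_p$ generating an algebra that contains the pieces given by Proposition \ref{separate} for all $g\in B_{3R}$. Define a colouring by $c=0$ on $U$ and $c=1+\sum_l2^l\mathbf 1_{Z_l}$ outside $U$. The sets $\{c\ge i\}$ are closed and rational, and
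\begin{equation}\label{colour}
c(\xi)=c(\eta)\ge1\ \text{ and }\ \dist(\xi,\eta)\le3R\quad\Longrightarrow\quad\xi=\eta.
\end{equation}
Put
\[ j(\xi)=\max_\rho\ \min_{n\ge0}\ c(\rho(n)^{-1}\xi), \]
where $\rho$ runs over the geodesic rays from $1$ to $\xi$. Since $\{j\ge i\}=\{c\ge i\}^\infty$, the function $j$ is tame. Call $\zeta$ a {\em marker} if
\[ c(\zeta)=j(\zeta)\ge1\quad\text{and}\quad j(g\zeta)\le j(\zeta)\ \text{ for all }g\in B_{3R}. \]
The set of markers is tame. Two markers within distance $3R$ have the same value of $j$, hence the same colour. By (\ref{colour}), {\em distinct markers are more than $3R$ apart}.

Consider a $\Gamma$-orbit, and let $J$ be the maximum of $j$ on it. Then $J=0$ exactly when its points are $U$-recurrent, and in this case it contains no marker. Suppose $J\ge1$. Choose $\xi$ in the orbit with $j(\xi)=J$, and a ray $\rho$ realising this value. The tails of $\rho$ show that $j(\rho(n)^{-1}\xi)\geq J$, so equality holds for all $n$. Consequently the least colour on each tail is exactly $J$. Therefore
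\begin{equation}\label{many}
\rho(n)^{-1}\xi\ \text{ is a marker for infinitely many }n.
\end{equation}

{\bf Step 2: the new labelling.} For a marker $\zeta$ let $\cN(\zeta)=B_r\zeta$. These finite sets are pairwise disjoint. Let $\cN_0(\zeta)$ be the smallest subset of $\cN(\zeta)$ that contains $\zeta$ and satisfies
\[ \eta\in\cN_0(\zeta),\quad1\le n\le R,\quad\Phi_0^n\eta\in\cN(\zeta)\quad\Longrightarrow\quad\Phi_0^n\eta\in\cN_0(\zeta). \]
Call the points of $\cN(\zeta)\setminus\cN_0(\zeta)$ {\em diverted}. At such a point $\eta$, let $\sigma(\eta)$ be the least $s$ with $\dist(s^{-1}\eta,\zeta)<\dist(\eta,\zeta)$. Elsewhere put $\sigma=\sigma_0$. Statement 2 is clear.

The value $\sigma(\eta)$ is determined by the following data, for $g,g'$ in a fixed ball: whether $g\eta$ is a marker, the value $\sigma_0(g\eta)$, and whether $g\eta=g'\eta$. Fixed sets are tame, so $\sigma$ is tame. It has three further properties.

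(a) A $\Phi$-orbit starting in $\cN(\zeta)$ reaches $\cN_0(\zeta)$ in at most $r$ steps, because each diverted step decreases the distance to $\zeta$.

(b) If $\eta\in\cN_0(\zeta)$, none of $\eta,\Phi_0\eta,\dots,\Phi_0^R\eta$ is diverted. Indeed these points are within $R+r$ of $\zeta$, so they avoid $\cN(\zeta')$ for every other marker $\zeta'$, and those in $\cN(\zeta)$ belong to $\cN_0(\zeta)$.

(c) The forward $\Phi$-orbit of each point of $\cN(\zeta)$ meets that of $\zeta$. Indeed, by (b) and induction, $\cN_0(\zeta)$ is contained in the forward $\Phi$-orbit of $\zeta$, and (a) applies.

\medskip
{\bf Step 3: progress.} By (a) and (b), a maximal run of diverted steps has length at most $r$ and is followed by at least $R$ undiverted steps. So $n$ steps contain at most $n/R+2$ runs of each kind. Along an undiverted run of length $\ell$, a function $h\in Y_\xi$ drops by at least $(1-4\eps)\ell-C_0$. Along a diverted run it rises by at most $r$. Hence
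\[ h(x_n(\xi))\le-(1-4\eps)n+(2r+C_0)(n/R+2). \]
This proves 1 with $C_1=4r+2C_0$. Note that $C_1$ {\em does not depend on $R$}, and that $1-5\eps\ge1/2$.

\medskip
{\bf Step 4: merging.} By Step 3 there is an integer $r_1$, independent of $R$, such that every geodesic ray eventually lies within $r_1$ of any given $\sigma$-path with the same endpoint. Put
\[ k_0=r_1+2\delta+1,\qquad k=k_0+r_1+2(2k_0+2r_1+C_1). \]
These numbers do not depend on $R$, and we require $R\ge k$.

Take an orbit with $J\ge1$, and $\xi,\rho$ as in (\ref{many}). Let $y\in\Gamma$, and let $(y_i)$ be the $\sigma$-path from $y$ to $\xi$. We claim that the $\Phi$-orbit of $y^{-1}\xi$ enters $\cN(\zeta)$ for every marker $\zeta=\rho(n)^{-1}\xi$ with $n$ large.

Choose vertices of the path within $r_1$ of $\rho(n-k_0)$ and of $\rho(n+k_0)$, and let $\tau$ be the part of the path between them. By Step 3 its length is at most $2(2k_0+2r_1+C_1)$, so $\tau$ lies within $k$ of $\rho(n)$. Quadrilaterals are $2\delta$-slim and $k_0>r_1+2\delta$. So $\rho(n)$ is within $2\delta$ of a geodesic joining the ends of $\tau$.

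If no step of $\tau$ is diverted, then $\tau$ is part of a $\sigma_0$-path. By (R1) it has a vertex $y_i$ within $r$ of $\rho(n)$, and $y_i^{-1}\xi\in\cN(\zeta)$. Otherwise $y_i^{-1}\xi\in\cN(\zeta')$ for some vertex $y_i$ of $\tau$ and some marker $\zeta'$. Then $\dist(\zeta,\zeta')\le k+r\le3R$, so $\zeta'=\zeta$. Since $y_i^{-1}\xi=\Phi^i(y^{-1}\xi)$, the claim holds in both cases.

Given two points of $\Gamma\xi$, by (\ref{many}) one marker serves for both. Now (c) proves 3. $\square$

\section{Entropy and coding.}

\subsection{The variational formula.}

Let $\Phi$ be a Bowen--Series map. Its transition graph has an arrow $Q\to Q'$ when $Q'\subset\Phi(Q)$. For a walk $Q_0\to\dots\to Q_n$ in this graph put $g_n=\sigma(Q_0)\cdots\sigma(Q_{n-1})$. By (M),
\begin{equation}\label{cyl}
\{\xi:\ \Phi^i\xi\in Q_i\text{ for }0\le i\le n\}=g_nQ_n\ne\emptyset.
\end{equation}
In particular {\em the pair $(g_n,Q_n)$ determines the walk}.

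\begin{lemma}\label{entropy}
1. $\htop(\Phi)=\lim\frac1n\log\max_\xi|\Phi^{-n}(\xi)|\le v$.\\
2. If $|x_n(\xi)|\ge\theta n-C$ for all $n$ and all $\xi$ in a dense set, then $\htop(\Phi)\ge\theta v$.
\end{lemma}

{\em Proof.} The entropy is the growth rate of the number of walks of length $n$. By (\ref{cyl}), the walks ending at $Q$ correspond to the $n$-th preimages of any $\xi\in Q$. These preimages lie in $B_n\xi$, which proves 1.

For 2, suppose that a set (\ref{cyl}) contains a point $\xi$ of the dense set. The paths of all its points pass through $g_n=x_n(\xi)$. So its closure lies in $V(\xi,\theta n-O(1))$ and has measure $O(e^{-v\theta n})$. These finitely many closures cover $\bd$, so their number is at least a constant times $e^{v\theta n}$. $\square$

\medskip
{\em Proof of Theorem \ref{A}.} Apply Proposition \ref{merge} with $Y=\mathcal H$ and $U=\emptyset$. Statement 1 and (\ref{horo}) give (E). Statement 3 gives one implication of (O), and the other is obvious. Proposition \ref{markov} gives (M), and the frontiers of the pieces are null by Lemma \ref{null}. By Lemma \ref{entropy} this map has entropy at least $(1-5\eps)v$, and every Bowen--Series map has entropy at most $v$. Let $\eps\to0$. $\square$

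\subsection{The case of equality.}

{\em Proof of Theorem \ref{B}.}

(A) {\bf A stable Busemann function gives equality.}

Let $b$ be stable and centred at $\xi_0$, and let $Y$ be the closure of its orbit. Stability means that $Y_{\xi_0}=\{b\}$. Take $\eps=1/10$, and let $A_s$, $N_0$, $r$ be as in Section 4.1. We shall merge generic paths along geodesics, and use Proposition \ref{merge} only for the remaining orbits.

There is an integer $r_2$ such that every non-empty open set contains a point $a^+$ with the following property: each geodesic ray to $a^+$ passes within $r_2$ of $a^n$ for all large $n$. Indeed, by density of the pairs of fixed points, we can choose $a^+$ in the open set with $(a^-|a^+)$ bounded by a constant depending only on $(\Gamma,S)$. Then $1$, and hence each $a^n$, is uniformly close to a geodesic from $a^-$ to $a^+$, and slimness gives $r_2$.

Let $z$ be a vertex far along a ray defining $b$, so that $d(x,z)=b(x)-b(z)$ for all $x\in B_{r+r_2}$. Let $F$ be the set of vertices on geodesics from $B_{r+r_2}$ to $z$. For $x\in F\setminus\{z\}$ let $s_x$ be the first letter of a geodesic from $x$ to $z$. Then $xs_x\in F$ and $b(xs_x)=b(x)-1$.

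Choose $M$ with $FB_{N_0}\subset B_M$. The points $\xi$ such that all $h\in Y_\xi$ agree with $b$ on $B_M$ form an open set containing $\xi_0$. By Lemma \ref{free} it contains a non-empty open tame set $U_0$ whose translates $x^{-1}U_0$, $x\in F$, are pairwise disjoint. By Proposition \ref{first}.2 we have $x^{-1}U_0\subset A_{s_x}$ for $x\ne z$. Put $\sigma_0=s_x$ on $x^{-1}U_0$ for these $x$, and elsewhere let $\sigma_0(\xi)$ be the least $s$ with $\xi\in A_s$. This labelling is tame and admissible, and
\begin{equation}\label{funnel}
\text{for $\zeta\in U_0$, the $\Phi_0$-orbit of each point of $B_{r+r_2}\zeta$ contains $z^{-1}\zeta$.}
\end{equation}

Apply Proposition \ref{merge} with $U=B_{r_2}U_0$. The resulting map $\Phi$ satisfies (E) and (M). It remains to check (O) on the orbit of a $U$-recurrent point $\xi$, where $\Phi=\Phi_0$. Let $\rho$ be a ray to $\xi$. For infinitely many $n$, the point $\rho(n)^{-1}\xi$ lies in $B_{r_2}\zeta_n$ for some $\zeta_n\in U_0$. By (R2) and (\ref{funnel}), the forward orbit of any point of $\Gamma\xi$ contains $z^{-1}\zeta_n$ for all large such $n$. So (O) holds.

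The $U$-recurrent points form the complement of $\Gamma\cdot(\bd\setminus U)^\infty$, an invariant $G_\delta$ set. It contains a point $a^+\in U_0$, by the choice of $r_2$. The points with $|Y_\xi|=1$ also form an invariant $G_\delta$ set, since the $T_Y(f)$ are closed, and it contains $\xi_0$. Both sets are dense by minimality, so their intersection is dense. For $\xi$ in the intersection, Proposition \ref{first}.2 shows that each step of the path lowers the unique $h\in Y_\xi$ by $1$. Thus $|x_n(\xi)|=n$, and $\htop(\Phi)=v$ by Lemma \ref{entropy}.

\medskip
(B) {\bf Equality gives a stable Busemann function.}

Let $\Phi$ be any Bowen--Series map with entropy $v$; its pieces are not assumed to be tame. Let $\mathcal C$ be an irreducible component of the transition graph with spectral radius $e^v$. Let $\nu$ be the Parry measure on its infinite walks. This measure is shift invariant, and it gives each walk of length $n$ a positive mass that is $O(e^{-vn})$.

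{\em All walks in $\mathcal C$ spell geodesics.} Otherwise $\int|g_k|\,d\nu=\alpha k$ for some $k$ and some $\alpha<1$. By subadditivity $\int|g_{kn}|\,d\nu\le\alpha kn$. For $\alpha<\alpha'<1$, the event $|g_{kn}|\le\alpha'kn$ then has probability at least $1-\alpha/\alpha'$. But it involves at most $|\mathcal Q|\,|B_{\alpha'kn}|$ walks of length $kn$, so its probability tends to $0$. This is a contradiction.

Let $\Lambda_Q$ be the compact set of endpoints of the rays spelled by infinite walks in $\mathcal C$ starting at $Q$, and let $\Lambda=\bigcup_Q\Lambda_Q$.

{\em The set $\Lambda$ has non-empty interior.} If $\gamma\in\Back_D(K)$, cutting rays in $B_{D'}$ shows that $\gamma\Lambda\cap K$ is a union of sets $z\Lambda_Q\cap K$ with $z\in B_{D'}$. So $\Lambda$ is rational. If the endpoint of a walk lies in $V(\xi,n)$, then $g_n$ is within $O(\delta)$ of the $n$-th vertex of a fixed ray from $1$ to $\xi$. This leaves boundedly many initial walks of length $n$. So the image of $\nu$ in $\bd$ gives $V(\xi,n)$ mass $O(e^{-vn})$, and by (\ref{PS}) it is absolutely continuous with respect to $\mu$. Hence $\mu(\Lambda)>0$, and Lemma \ref{null} applies.

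Let $G$ be the set of points that have trivial stabiliser and lie in no translate of the frontier of a piece. It is an invariant dense $G_\delta$ set. Suppose that $\xi\in G$ is the endpoint of a walk $(Q_n)$ in $\mathcal C$. The sets $g_nQ_n$ decrease, and they converge to $\xi$ by (E). So $\xi$ lies in the closure of each of them, and hence in each of them. Thus the $\Phi$-orbit of $\xi$ follows this walk, and its path is geodesic.

Now let $\xi\in G$ be arbitrary. By (O) and the triviality of the stabiliser, any two paths to $\xi$ have a common tail. By minimality $y^{-1}\xi\in\Lambda$ for some $y$, and the path from $y$ to $\xi$ is then geodesic. So
\[ b_\xi=\lim_{n\to\infty}\big(d(\cdot,x_n(\xi))-|x_n(\xi)|\big) \]
exists, is a Busemann function centred at $\xi$, and satisfies $b_{g\xi}=g\cdot b_\xi$. The map $\xi\mapsto b_\xi$ is Borel, so its restriction to some comeagre set $G'\subset G$ is continuous [Ke, 8.38]. Intersecting the translates of $G'$, we may take it invariant. If $\xi\in G'$ and $\gamma_n\xi\to\xi$, then $\gamma_n\cdot b_\xi=b_{\gamma_n\xi}\to b_\xi$. So $b_\xi$ is stable. $\square$

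\subsection{Some consequences for the coding.}

\begin{corollary}
Let $\Phi$ be a Bowen--Series map for $(\Gamma,S)$.\\
1. The itinerary map is a Borel injection $\bd\to S^{\mathbb N}$ under which the orbit relation becomes tail equivalence.\\
2. The periodic orbits of $\Phi$ are in bijection with the $\Gamma$-orbits of points $g^+$. If $\Gamma$ is torsion-free, they are in bijection with the conjugacy classes of non-trivial elements that are not proper powers.\\
3. If $\htop(\Phi)=\hvol(S)$, the transition graph has exactly one irreducible component of maximal entropy.
\end{corollary}

{\em Proof.} Statement 1 follows from (O) and the injectivity of $\omega$.

If $\Phi^n\xi=\xi$ and $g=x_n(\xi)$, then $g^k=x_{kn}(\xi)\to\xi$, so $\xi=g^+$. Conversely, the path of a point $g^+$ stays at bounded distance from $\langle g\rangle$. So the forward orbit of $g^+$ is finite and ends in a periodic orbit. By (O), a $\Gamma$-orbit contains at most one periodic orbit. If $\Gamma$ is torsion-free, the stabiliser of $g^+$ is infinite cyclic, and exactly one of its generators attracts to $g^+$. This proves 2.

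Part (B) above shows that, for each maximal component $\mathcal C$, the $\Phi$-orbit of every point of $G$ eventually stays in $\mathcal C$. This proves 3. $\square$

\medskip
Tail equivalence is hyperfinite [DJK], so statement 1 contains the theorem of Marquis and Sabok. For the fundamental group of a closed negatively curved manifold, statement 2 codes each oriented primitive closed geodesic exactly once.

\subsection{Examples.}

If some point is the centre of only one horofunction, this horofunction is a stable Busemann function, by compactness of $\mathcal H$. For instance, let $\Gamma$ be a cocompact lattice of $\mathbb H^n$, and let $S$ be the set of face pairings of a fundamental polyhedron with even corners. This means that the faces of the tiling fill out whole hyperplanes. The word metric counts separating hyperplanes, so a point lying on the boundary of none of them is the centre of one horofunction. Theorem \ref{B} therefore applies in this classical setting, in every dimension.

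We now show that large balls behave in the opposite way. A geodesic for $B_N$ visits every $N$-th vertex of a geodesic for $S$, and the resulting phase cannot be chosen coherently.

\medskip
{\em Proof of Theorem \ref{C}.2.} Cover $\bd$ by two closed proper subsets $K_1,K_2$, and choose $\alpha_l\in\bd\setminus K_l$. There are a neighbourhood $W_l$ of $\alpha_l$ in $\overline\Gamma$ and a constant $D'$ such that all geodesic rays from vertices of $W_l$ to $K_l$ meet $B_{D'}$. Let $N_1$ be twice the number of restrictions of horofunctions to $B_{D'}$, and let $N>N_1$. The word metric of $B_N$ is $d_N=\lceil d/N\rceil$.

Let $\beta$ be the Busemann function of a $d_N$-geodesic ray $(y_i)$ converging to $\xi$. The defect $N(j-i)-d(y_i,y_j)$ lies in $[0,N-1]$ and is superadditive under concatenation of intervals $[i,j]$. So it vanishes for all large $i<j$. A tail of $(y_i)$ is therefore of the form $(\rho(Ni))$ for a $d$-geodesic ray $\rho$. Up to an additive constant,
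\[ \beta=\lceil b/N\rceil,\qquad\text{where }\ b(x)=\lim_{n}\big(d(x,\rho(n))-n\big). \]
The function $b_i(x)=b(\rho(i)x)+i$ is a horofunction for $d$ centred at $\xi_i=\rho(i)^{-1}\xi$. By the pigeonhole principle there are $0\le i<j\le N_1$ such that $\xi_i,\xi_j$ lie in the same $K_l$ and $b_i=b_j$ on $B_{D'}$. By Lemma \ref{min}, $b_i=b_j$ on $W_l\cap\Gamma$.

Choose $g_n\to\alpha_l$ with $g_n^{-1}\to\xi$. The translates of $\beta$ by $(\rho(i)g_n)^{-1}$ and $(\rho(j)g_n)^{-1}$ have centres $g_n^{-1}\xi_i$ and $g_n^{-1}\xi_j$, which tend to $\xi$. If $\beta$ were stable, the two translates would agree on $B_N$ for large $n$. For large $n$ we also have $g_nB_N\subset W_l$. Putting $f(x)=b_i(g_nx)=b_j(g_nx)$, the difference
\[ \lceil(f-i)/N\rceil-\lceil(f-j)/N\rceil \]
would be constant on $B_N$. Along a descending ray, $f$ takes $N$ consecutive values in $B_N$. The sum of the difference over these values is $j-i$, which is not a multiple of $N$. So $\beta$ is not stable, and Theorem \ref{B} applies. $\square$

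\section{Appendix: Adding one generator.}

We prove Theorem \ref{C}.1. The new generator $t$ will be such an efficient shortcut that every geodesic ray to $t^+$ ends up on $\langle t\rangle$.

As the action is faithful, $\Gamma$ has no non-trivial finite normal subgroup. In this case there is an element $u$ of infinite order such that the stabiliser of $\{u^-,u^+\}$ is $\langle u\rangle$ (Olshanskii [Ol, \S3]; see also [DGO, \S6]). Consequently
\begin{equation}\label{mal}
g^{-1}u^ag\in\langle u\rangle\ \text{ and }\ a\ne0\quad\Longrightarrow\quad g\in\langle u\rangle.
\end{equation}
Fix $w\notin\langle u\rangle$, and geodesic words for $u$ and $w$, of lengths $p$ and $q$. Put $t=u^Nw$ and $\lambda=Np+q$, with $N$ large. Distances refer to $S$, and $O(1)$ denotes a quantity bounded independently of $N$.

The {\em line} of a coset $x\langle u\rangle$ is the bi-infinite path through $x$ spelling the powers of $u$. Lines are uniform quasi-geodesics. By (\ref{mal}) and the pigeonhole principle, the lines of two distinct cosets stay $c$-close only for a length bounded in terms of $c$. In particular the path $\cdots uu\,w\,uu\cdots$ is a quasi-geodesic. By the local-to-global principle, the bi-infinite path $A$ spelling the powers of $u^Nw$, with $A(i\lambda)=t^i$, is a quasi-geodesic with constants independent of $N$. Its segment $A[i\lambda,i\lambda+Np]$ lies on the line $L_i$ of $t^i\langle u\rangle$. These cosets are distinct, since $t\notin\langle u\rangle$.

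Choose $\pi:\Gamma\to\mathbb Z$ such that $A(\pi(x))$ is a vertex of $A$ nearest to $x$, and $\pi(t^i)=i\lambda$. We use two standard properties of this projection. First, $\pi$ changes by $O(1)$ along an $S$-edge. Second, if $|\pi(x)-\pi(y)|$ exceeds a uniform constant, a line through $x$ and $y$ stays $O(1)$-close, between these points, to the part of $A$ between their projections.

A long segment of $A$ contains a long segment of some $L_i$. Hence $\pi$ varies by $O(1)$ on every line other than the $L_i$. It also varies by $O(1)$ on each of the two half-lines that make up the rest of $L_i$ beyond $A[i\lambda,i\lambda+Np]$. Indeed such a half-line cannot follow $L_{i\pm1}$ for long, and cannot turn back along $L_i$. So, with $[a]$ the point of $[0,N]$ nearest to $a$,
\[ \pi(t^iu^a)=i\lambda+p[a]+O(1),\qquad\pi(t^iu^at)=i\lambda+p[a+N]+O(1). \]

Let $S'=S\cup\{t^{\pm1}\}$. Call an oriented $S'$-edge {\em fast} if it increases $\pi$ by more than $2\lambda/3$, and {\em slow} otherwise. By the above, a fast edge goes from some $x=t^iu^a$ to $xt$, and
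\[ -O(1)\le\pi(x)-i\lambda\le\lambda/3+O(1),\qquad2\lambda/3-O(1)\le\pi(xt)-i\lambda\le\lambda+O(1). \]
Suppose that it is followed by another fast edge, so that $xt=t^ju^{a'}$. These inequalities force $j=i+1$. Then $w^{-1}u^aw=u^{a'}$, so $a=0$ by (\ref{mal}). Thus a fast edge followed by a fast edge goes from $t^i$ to $t^{i+1}$, and increases $\pi$ by exactly $\lambda$. Any other fast edge increases $\pi$ by at most $\lambda+O(1)$. An $S'$-path with $n$ edges, $k$ of them slow, therefore increases $\pi$ by at most
\[ n\lambda-k\lambda/3+(k+1)O(1)\le n\lambda-k\lambda/4+O(1). \]

Fix $N$ large enough for all this, and let $\rho$ be an $S'$-geodesic ray to $t^+$. It stays at bounded distance from $\{t^m:m\ge0\}$, and $t^m$ has $S'$-length at most $m$. So $\pi(\rho(n))-n\lambda$ is bounded below. Hence $\rho$ has finitely many slow edges, and it eventually runs through $t^m,t^{m+1},\dots$

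All $S'$-geodesic rays to $t^+$ thus define the same Busemann function $b$, which drops by $1$ at each step of each of them. Let $h$ be any horofunction for $S'$ centred at $t^+$. Then $h-b$ is constant along each descending ray of $h$, and any two such rays meet. So $h=b$. It follows that $b$ is stable, and Theorem \ref{B} applies. $\square$

\bigskip
{\bf References.}

[AJLM] L. Alsed\`a, D. Juher, J. Los, F. Ma\~nosas. {\em Volume entropy for minimal presentations of surface groups in all ranks.} arXiv:1407.1648.

[BBM] J. Belk, C. Bleak, F. Matucci. {\em Rational embeddings of hyperbolic groups.} arXiv:1711.08369.

[BH] M. Bridson, A. Haefliger. {\em Metric spaces of non-positive curvature.} Springer (1999).

[Bou] M. Bourdon. {\em Actions quasi-convexes d'un groupe hyperbolique, flot g\'eod\'esique.} Thesis, Orsay (1993).

[BS] R. Bowen, C. Series. {\em Markov maps associated with Fuchsian groups.} Publ. Math. IHES {\bf 50} (1979), 153--170.

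[Ca] J. Cannon. {\em The combinatorial structure of cocompact discrete hyperbolic groups.} Geom. Dedicata {\bf 16} (1984), 123--148.

[Co] M. Coornaert. {\em Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov.} Pacific J. Math. {\bf 159} (1993), 241--270.

[CP] M. Coornaert, A. Papadopoulos. {\em Horofunctions and symbolic dynamics on Gromov hyperbolic groups.} Glasgow Math. J. {\bf 43} (2001), 425--456.

[DGO] F. Dahmani, V. Guirardel, D. Osin. {\em Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces.} Mem. Amer. Math. Soc. {\bf 245} (2017).

[DJK] R. Dougherty, S. Jackson, A. Kechris. {\em The structure of hyperfinite Borel equivalence relations.} Trans. Amer. Math. Soc. {\bf 341} (1994), 193--225.

[Gr] M. Gromov. {\em Hyperbolic groups.} In Essays in group theory, Springer (1987), 75--263.

[HS] S. Huo, W. Shao. {\em Markov maps and quasi-conformal deformations associated to geometrically finite Kleinian groups.} arXiv:2610.19533.

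[Ke] A. Kechris. {\em Classical descriptive set theory.} Springer (1995).

[Kr1] W. Krieger. {\em On the subsystems of topological Markov chains.} Ergodic Theory Dynam. Systems {\bf 2} (1982), 195--202.

[Kr2] W. Krieger. {\em On sofic systems I.} Israel J. Math. {\bf 48} (1984), 305--330.

[LMM] Y. Luo, M. Mj, S. Mukherjee. {\em Mateability of Fuchsian lattices with polynomials, and failure of algebraicity.} arXiv:2611.25006.

[Los] J. Los. {\em Volume entropy for surface groups via Bowen--Series like maps.} arXiv:0908.3537; J. Topol. {\bf 7} (2014), 120--154.

[LV] J. Los, N. Viana Bedoya. {\em A group from a map and orbit equivalence.} arXiv:2211.00637.

[MS] T. Marquis, M. Sabok. {\em Hyperfiniteness of boundary actions of hyperbolic groups.} Math. Ann. {\bf 377} (2020), 1129--1153.

[NV] P. Naryshkin, A. Vaccaro. {\em Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups.} arXiv:2306.02056.

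[Ol] A. Yu. Olshanskii. {\em On residualing homomorphisms and $G$-subgroups of hyperbolic groups.} Internat. J. Algebra Comput. {\bf 3} (1993), 365--409.

[Pe] D. Perego. {\em Rationality of the Gromov boundary of hyperbolic groups.} arXiv:2303.09852.

[Ro] A. C. Rocha. {\em Symbolic dynamics for Kleinian groups.} Thesis, Warwick (1994).

[St] L. Staiger. {\em Finite-state $\omega$-languages.} J. Comput. System Sci. {\bf 27} (1983), 434--448.

[To] N. Touikan. {\em On geodesic ray bundles in hyperbolic groups.} arXiv:1706.01979.

\end{document}
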